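\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\title{Simplicity of partial skew group rings and faithfulness of the coefficient module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $G$ act partially on a commutative ring $R_0$, by ideals with local units. Gon\c{c}alves, \"Oinert and Royer proved that maximal commutativity of $R_0$ in $R_0\rtimes_\alpha G$ is equivalent to the ideal intersection property, and deduced a simplicity criterion. We give a simpler proof of both results by regarding $R_0$ as a module over $R_0\rtimes_\alpha G$. The two properties are equivalent to faithfulness of this module, and annihilators replace the ideals that earlier proofs construct by hand. We also show that the simplicity criterion needs local units only in $R_0$, and apply this to partial actions by open subsets of a compact space.
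\end{abstract}

\section{Introduction}

Partial skew group rings were introduced by Dokuchaev and Exel \cite{DE}. For a commutative coefficient ring $R_0$ and ideals with local units, their simplicity was characterized by Gon\c{c}alves, \"Oinert and Royer \cite[Theorems 2.1 and 2.3]{GOR}; see also \cite{O2}, and \cite{O1} for global actions. They showed that $R_0$ is maximal commutative exactly when it meets every non-zero ideal non-trivially, and that $R_0\rtimes_\alpha G$ is simple exactly when, in addition, $R_0$ is $G$-simple. There are now versions for inverse semigroups \cite{BGOR}, for s-unital ideals \cite{N} and for groupoids \cite{BGMO}.

Our goal is to simplify the proof of these two theorems. Most of the computation in \cite{GOR,O2} goes into showing that the conditions are necessary, and it consists of two constructions. For maximal commutativity, one describes the centralizer of $R_0$ coefficient by coefficient, forms the ideal generated by a suitable element $a\delta_0-a\delta_g$, and expands triple products to see that the augmentation map vanishes on it. For $G$-simplicity, one builds a graded subgroup from an invariant ideal and checks that it is a two-sided ideal. The proof in \cite{BGOR} has two constructions of the same kind. We use neither. A single identity for the augmentation map makes $R_0$ a module, and the two ideals we need are the annihilators of this module and of a quotient of it. For sufficiency we keep the usual minimal support argument and conjugation formula, which take a few lines and are given in full (compare \cite{GOR,OL,N} and, recently, \cite[Theorem 4.1]{S}).

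The module itself is not new. It is standard in Galois theory, for global actions \cite{CHR} and for partial ones \cite{DFP}. The closest precedent that we know for our use of it is \cite[Section 4]{BCFS}, where the kernel of a representation on the unit space shows that a groupoid with simple Steinberg algebra is effective. The idea of comparing an element of the centralizer with its augmentation comes from the proofs described above. Our contribution is to combine the two, so that faithfulness closes a cycle of three short implications.

Section 2 contains the whole proof of the two theorems. The other sections are supplements: in section 3 we drop the assumption on the domains of the action from the simplicity criterion, and in section 4 we apply the result to partial topological dynamics.

We now fix notation, following \cite{GOR}. Throughout, $R_0$ is a non-zero commutative associative ring, possibly without identity, and $G$ is a group whose identity element is written $0$. A \emph{partial action} $\alpha$ of $G$ on $R_0$ consists of ideals $R_t$ of $R_0$ and ring isomorphisms $\alpha_t:R_{t^{-1}}\to R_t$, for $t\in G$, such that $\alpha_0$ is the identity map of $R_0$, $\alpha_t(R_{t^{-1}}\cap R_s)=R_t\cap R_{ts}$, and $\alpha_t\alpha_s=\alpha_{ts}$ on $R_{s^{-1}}\cap R_{(ts)^{-1}}$. An ideal $J$ of $R_0$ is \emph{$G$-invariant} if $\alpha_t(J\cap R_{t^{-1}})\subseteq J$ for all $t$, and $R_0$ is \emph{$G$-simple} if it has no such ideal besides $\{0\}$ and $R_0$.

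The \emph{partial skew group ring} is $R=R_0\rtimes_\alpha G=\bigoplus_{t\in G}R_t\delta_t$, with product
\begin{equation}\label{product}
a\delta_t\cdot b\delta_s=\alpha_t(\alpha_{t^{-1}}(a)b)\,\delta_{ts}.
\end{equation}
We identify $R_0$ with $R_0\delta_0$. For $x=\sum x_t\delta_t$ we put $\supp(x)=\{t:x_t\neq0\}$ and $\T(x)=\sum x_t$. The additive map $\T:R\to R_0$ is the \emph{augmentation map}.

The subring $R_0$ is \emph{maximal commutative} in $R$ if it contains every element of $R$ that commutes with all of $R_0$. It has the \emph{ideal intersection property} if $I\cap R_0\neq\{0\}$ for every non-zero two-sided ideal $I$ of $R$. Finally, the annihilator of a left module is a two-sided ideal, and the module is \emph{faithful} if this ideal is zero.

\section{Maximal commutativity, faithfulness and simplicity}

In this section we assume that for every $t\in G$ and $a\in R_t$ there is an $e\in R_t$ with $ea=a$. We call $e$ a \emph{unit for $a$}. The assumption holds when each $R_t$ has local units, but we never need $e$ to be idempotent. As in \cite{GOR}, we use the standard fact that $R$ is then associative (see \cite{DE}; a proof is recalled in Lemma \ref{assoc}).

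\begin{lemma}\label{module}
The formula $x*b=\T(xb)$, for $x\in R$ and $b\in R_0$, makes $R_0$ a left $R$-module. Elements of $R_0$ act by multiplication, and every $G$-invariant ideal is a submodule.
\end{lemma}

\begin{proof}
The coefficient in \eqref{product} does not depend on $s$. Hence, by additivity,
\begin{equation}\label{key}
\T(xy)=\T(x\,\T(y))\qquad\text{for all }x,y\in R.
\end{equation}
Thus $(xy)*b=\T(x(yb))=x*(y*b)$. The other two claims are read off from $(a\delta_t)*b=\alpha_t(\alpha_{t^{-1}}(a)b)$.
\end{proof}

\begin{theorem}\label{intersection}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $R_0$ is maximal commutative in $R$;
\item[\rm(ii)] $R_0$ has the ideal intersection property in $R$;
\item[\rm(iii)] $R_0$ is a faithful $R$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). In a non-zero ideal $I$, choose $x\neq0$ with as few terms as possible. We may assume that $x_0\neq0$: if $x_s\neq0$ and $e\in R_{s^{-1}}$ is a unit for $\alpha_{s^{-1}}(x_s)$, then $x\cdot e\delta_{s^{-1}}$ has no more terms than $x$, and its coefficient at $0$ is $x_s$. For each $b\in R_0$, the element $bx-xb\in I$ is supported in $\supp(x)\setminus\{0\}$, so it is zero. By (i), $x\in I\cap R_0$.

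(ii)$\Rightarrow$(iii). The annihilator of the module contains no non-zero $a\in R_0$, because $a*e=a$ when $e$ is a unit for $a$. By (ii), it is zero.

(iii)$\Rightarrow$(i). If $x$ commutes with $R_0$, then for all $b\in R_0$,
\[
x*b=\T(xb)=\T(bx)=b\,\T(x)=\T(x)*b.
\]
By (iii), $x=\T(x)\in R_0$.
\end{proof}

The equivalence of (i) and (ii) is \cite[Theorem 2.1]{GOR}. Next comes the simplicity criterion, \cite[Theorem 2.3]{GOR}.

\begin{theorem}\label{simple}
The ring $R=R_0\rtimes_\alpha G$ is simple if and only if $R_0$ is both $G$-simple and maximal commutative in $R$.
\end{theorem}

\begin{proof}
Let $R$ be simple. Then (ii) holds, and hence so does (i). If $J$ is a non-zero $G$-invariant ideal of $R_0$, then the annihilator of the $R$-module $R_0/J$ contains $J$, so it is all of $R$. Thus $R_0=R_0*R_0\subseteq J$.

Conversely, assume the two conditions and let $I$ be a non-zero ideal of $R$. The ideal $J=I\cap R_0$ of $R_0$ is non-zero by Theorem \ref{intersection}. It is $G$-invariant, since for $b\in J\cap R_{t^{-1}}$ with unit $e\in R_{t^{-1}}$ we have
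\[
\alpha_t(b)=\alpha_t(e)\delta_t\cdot b\cdot e\delta_{t^{-1}}\in I.
\]
Therefore $R_0\subseteq I$, and $R=R_0R\subseteq I$.
\end{proof}

\begin{remark}
Every submodule of $R_0$ is a $G$-invariant ideal, because $\alpha_t(b)=(\alpha_t(e)\delta_t)*b$ when $e\in R_{t^{-1}}$ is a unit for $b$. So the criterion says that \emph{$R$ is simple if and only if $R_0$ is a faithful simple $R$-module}.
\end{remark}

\begin{remark}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) do not use the grading. They need only units in $R_0$ and an additive projection $\T$ onto $R_0$ that satisfies \eqref{key}. They therefore apply unchanged to skew inverse semigroup rings, and replace the first half of the proof of \cite[Theorem 3.4]{BGOR}.

As for (i)$\Rightarrow$(ii), let $G$ be a group of automorphisms of a field $R_0$. Then (i) is clear, and (iii) is Dedekind's lemma on the linear independence of automorphisms. So this implication contains Dedekind's lemma, and the minimal support argument is a form of the textbook proof of that lemma.
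\end{remark}

\begin{example}
Let $K$ be a field and $Y$ a subset of $G$ with $n\geq1$ elements. Let $R_0=\bigoplus_{p\in Y}Ke_p$, where the $e_p$ are orthogonal idempotents, and put $R_t=\bigoplus_{p\in Y\cap tY}Ke_p$ and $\alpha_t(e_q)=e_{tq}$. The elements $e_p\delta_{pq^{-1}}$, for $p,q\in Y$, form a basis of $R$. Such an element acts on $R_0$ as the matrix unit that sends $e_q$ to $e_p$. Hence the module is faithful and simple, and $R\cong M_n(K)$. For $G$ cyclic of order $4$ and $n=3$, this is \cite[Example 2.4]{GOR}.
\end{example}

\section{The simplicity criterion for arbitrary domains}

We now drop the standing assumption of section 2 and consider the weaker condition
\begin{equation}\label{nondeg}
aR_t\neq\{0\}\qquad\text{for all }t\in G\text{ and all non-zero }a\in R_t.
\end{equation}
The next lemma is due to Dokuchaev and Exel \cite{DE}. We include a proof to keep the paper self-contained.

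\begin{lemma}\label{assoc}
If \eqref{nondeg} holds, then $R$ is associative.
\end{lemma}

\begin{proof}
Let $x=a\delta_t$, $y=b\delta_s$ and $z=c\delta_r$. Put $a'=\alpha_{t^{-1}}(a)$ and $w=\alpha_{s^{-1}}(a'b)$. Then $w$ lies in the ideal $R_{s^{-1}}\cap R_{(ts)^{-1}}$, on which $\alpha_{ts}=\alpha_t\alpha_s$. Hence $(xy)z=\alpha_t(p)\delta_{tsr}$ and $x(yz)=\alpha_t(q)\delta_{tsr}$, where
\[
p=\alpha_s(wc)\qquad\text{and}\qquad q=a'\alpha_s(\alpha_{s^{-1}}(b)c)
\]
belong to $R_s$. For every $d\in R_{s^{-1}}$ we have $p\,\alpha_s(d)=a'b\,\alpha_s(cd)=q\,\alpha_s(d)$. So $(p-q)R_s=\{0\}$, and $p=q$.
\end{proof}

\begin{remark}\label{weak}
Lemma \ref{module} uses only the associativity of $R$. The proof of Theorem \ref{intersection} uses units twice: to find $e\in R_{s^{-1}}$ with $\alpha_{s^{-1}}(x_s)e\neq0$, and to find $e\in R_0$ with $ae\neq0$. Condition \eqref{nondeg} provides both, so Theorem \ref{intersection} holds under \eqref{nondeg} with the same proof.
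\end{remark}

\begin{theorem}\label{general}
Suppose that $a\in aR_0$ for every $a\in R_0$, and let $\alpha$ be any partial action of $G$ on $R_0$. Then $R$ is a simple associative ring if and only if $R_0$ is both $G$-simple and maximal commutative in $R$.
\end{theorem}

\begin{proof}
If $R$ is simple and associative, the argument with $R_0/J$ in Theorem \ref{simple} shows that $R_0$ is $G$-simple. So we may assume $G$-simplicity in both directions. The nilradical of $R_0$ is $G$-invariant. It is proper, since an element $e$ with $ea=a\neq0$ is not nilpotent. Hence it is zero, and \eqref{nondeg} holds because $a^2\neq0$ for $a\neq0$. By Lemma \ref{assoc} and Remark \ref{weak}, $R$ is associative and Theorem \ref{intersection} applies. In particular, if $R$ is simple then $R_0$ is maximal commutative.

Conversely, let $R_0$ be maximal commutative and let $I$ be a non-zero ideal of $R$. Then $J=I\cap R_0$ is non-zero. Its radical $\sqrt J$ is $G$-invariant, since for $b\in R_{t^{-1}}$ with $b^n\in J$ we have
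\[
\alpha_t(b)^{n+2}=\alpha_t(b)\delta_t\cdot b^n\cdot b\delta_{t^{-1}}\in I.
\]
So $\sqrt J=R_0$. Given $a\delta_t\in R$, choose $e\in R_0$ with $ea=a$, and $m\geq1$ with $e^m\in J$. Then $a\delta_t=e^m\cdot a\delta_t\in I$. Thus $I=R$.
\end{proof}

\section{Partial topological dynamics}

Let $\theta=(\{X_t\}_{t\in G},\{h_t\}_{t\in G})$ be a partial action of $G$ on a non-empty compact Hausdorff space $X$, given by homeomorphisms $h_t:X_{t^{-1}}\to X_t$ between open subsets. It induces a partial action $\alpha$ on the ring $R_0=\C(X)$ of continuous complex functions. Here $R_t$ consists of the functions that vanish outside $X_t$, and $\alpha_t(f)=f\circ h_{t^{-1}}$ on $X_t$.

An open set $U$ is \emph{invariant} if $h_t(U\cap X_{t^{-1}})\subseteq U$ for all $t$. The action is \emph{minimal} if only $\emptyset$ and $X$ have this property. It is \emph{topologically free} if, for each $t\neq0$, the set $F_t$ of fixed points of $h_t$ has empty interior. The following result is \cite[Theorem 4.1]{GOR} without the hypothesis that the sets $X_t$ are closed.

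\begin{theorem}\label{dynamics}
The ring $\C(X)\rtimes_\alpha G$ is simple precisely when $\theta$ is minimal and topologically free.
\end{theorem}

The ring is associative by Lemma \ref{assoc}. So Theorem \ref{dynamics} follows from Theorem \ref{general} and the two standard translations below (compare \cite[Section 4]{GOR}).

\begin{proposition}
The ring $\C(X)$ is $G$-simple if and only if $\theta$ is minimal.
\end{proposition}

\begin{proof}
If $U\neq\emptyset,X$ is open and invariant, then the functions vanishing outside $U$ form a proper $G$-invariant ideal, which is non-zero by Urysohn's lemma.

Conversely, let $\theta$ be minimal and let $J$ be a non-zero $G$-invariant ideal. Let $U$ be the non-empty open set of points at which some member of $J$ does not vanish. For $p\in U\cap X_{t^{-1}}$, choose $f\in J$ and $g\in R_{t^{-1}}$ that do not vanish at $p$. Then $\alpha_t(fg)\in J$ does not vanish at $h_t(p)$. So $U$ is invariant, and $U=X$. By compactness, there are $f_1,\dots,f_n\in J$ with no common zero. Then $\sum|f_i|^2\in J$ is invertible, and $J=\C(X)$.
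\end{proof}

\begin{proposition}
The ring $\C(X)$ is maximal commutative in $\C(X)\rtimes_\alpha G$ if and only if $\theta$ is topologically free.
\end{proposition}

\begin{proof}
An element $\sum f_t\delta_t$ commutes with $b\in\C(X)$ exactly when
\[
f_t(p)\big(b(h_{t^{-1}}(p))-b(p)\big)=0\qquad\text{for all }t\in G\text{ and }p\in X_t.
\]
Since $\C(X)$ separates points, this holds for all $b$ exactly when each $f_t$ vanishes outside $F_t$. By Urysohn's lemma, $R_t$ contains a non-zero function vanishing outside $F_t$ if and only if $F_t$ has non-empty interior.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGMO} D. Bagio, D. Gon\c{c}alves, P. S. E. Moreira and J. \"Oinert, \emph{The ideal structure of partial skew groupoid rings with applications to topological dynamics and ultragraph algebras}, arXiv:2211.13071.

\bibitem{BGOR} V. Beuter, D. Gon\c{c}alves, J. \"Oinert and D. Royer, \emph{Simplicity of skew inverse semigroup rings with applications to Steinberg algebras and topological dynamics}, arXiv:1708.04973.

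\bibitem{BCFS} J. H. Brown, L. O. Clark, C. Farthing and A. Sims, \emph{Simplicity of algebras associated to \'etale groupoids}, arXiv:1204.3127.

\bibitem{CHR} S. U. Chase, D. K. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965).

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. 357 (2005), 1931--1952.

\bibitem{DFP} M. Dokuchaev, M. Ferrero and A. Paques, \emph{Partial actions and Galois theory}, J. Pure Appl. Algebra 208 (2007), 77--87.

\bibitem{GOR} D. Gon\c{c}alves, J. \"Oinert and D. Royer, \emph{Simplicity of partial skew group rings and maximal commutativity}, arXiv:1306.4648.

\bibitem{N} P. Nystedt, \emph{Simplicity of algebras via epsilon-strong systems}, arXiv:1805.11955.

\bibitem{O1} J. \"Oinert, \emph{Simple group graded rings and maximal commutativity}, Contemp. Math. 503 (2009), 159--175.

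\bibitem{O2} J. \"Oinert, \emph{Maximal commutative subrings and simplicity of partial skew group rings}, arXiv:1306.4643.

\bibitem{OL} J. \"Oinert and P. Lundstr\"om, \emph{The ideal intersection property for groupoid graded rings}, Comm. Algebra 40 (2012), 1860--1871.

\bibitem{S} B. Steinberg, \emph{Crossed product rings of ample groupoids}, arXiv:2612.35268.

\end{thebibliography}

\end{document}
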